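\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\voters}{\mathcal V}
\newcommand{\candids}{\mathcal C}
\newcommand{\cost}{\mathbf{sc}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Distortion Value of Lotteries in Elections\\ with Abstention and Many Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In spatial models of abstention, the probability that a voter turns out reveals the ratio of her distances to the candidates. We ask how good a winner can be chosen from these ratios. A deterministic rule cannot have distortion below $\sqrt2$, even with two candidates, and the best published guarantee for more candidates is $2$.

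We give a polynomial-time randomized rule with distortion at most $1.255$, for any number of candidates in any metric space. No rule can do better than $(1+\sqrt2)/2\simeq1.207$, so the bound is within $4\%$ of optimal. If the distances between the candidates are public, we show that the optimal distortion is exactly $(1+\sqrt2)/2$.
\end{abstract}

\section{Introduction}

A voting rule has to choose for a population whose costs it sees only in part. In the metric model \cite{ABP}, voters and candidates are points of an unknown metric space, and a voter's cost for a candidate is the distance between them. The distortion of a rule is the worst-case ratio between the total cost of its choice and that of the best candidate. From rankings alone, the optimal deterministic distortion is $3$ \cite{ABP,GHS}.

Ghodsi, Latifian, and Seddighin \cite{GLS} showed that abstention lowers this value. In their model, a voter who finds two candidates almost equally good is likely to stay home, and the distortion of the expected majority winner drops to $1.522$. Varying the strength of this effect brings it down to about $\sqrt2$. Their results concern two candidates, and they propose more candidates and randomized rules as directions for further work.

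The following example, which gives the deterministic lower bound known from \cite{AAZ}, explains why $\sqrt2$ is a barrier. Put candidates $\ell$ and $r$ at the points $0$ and $1$ of a line, and two voters at $-1/\sqrt2$ and $1/\sqrt2$. The voters prefer different candidates, and each is $1+\sqrt2$ times farther from her second choice than from her first. The total costs are
\begin{equation}\label{eq:example}
\cost(\ell)=\sqrt2,\qquad \cost(r)=2 .
\end{equation}
Reflecting the voters about $1/2$ and exchanging their names preserves every ratio of a voter's distances, but exchanges the two total costs. So a deterministic rule loses a factor $\sqrt2$ in one of the two elections. A fair coin loses only $(1+\sqrt2)/2$ in both.

It is far from clear that this gain survives when more candidates run. For rankings, randomization easily improves $3$ to $2$ with two candidates, but improving on $3$ at all with many candidates took years \cite{CRWW}. This leads to our question:
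\begin{quote}
With any number of candidates, how low can the distortion be made by using what abstention reveals?
\end{quote}

\subsection{Abstention}

The model of \cite{GLS} extends that of Kirchg\"assner \cite{Kir}, in which turnout depends on relative rather than absolute distance. It accounts both for voters who are indifferent between the candidates and for voters who are far from all of them.

A voter's behavior in this model does not change when all her distances are multiplied by one number. Conversely, her participation probabilities in the pairwise contests determine her distances up to that number. We call this information her \emph{relative costs}. It coincides with the exact preference strengths studied in \cite{AAZ}. A lower bound for relative costs therefore applies to every mechanism built on such behavior.

\subsection{Our Work}

Our main result, Theorem~\ref{thm:main}, is that relative costs suffice for expected distortion at most $1.255$. The bound does not depend on the number of candidates, the number of voters, or the metric. The lottery is computed by a linear program, and the guarantee degrades by only a factor $1+O(\eps)$ if the relative costs are known to within a factor $1+\eps$.

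We also prove a lower bound of $(1+\sqrt2)/2$, and show that it is attained when the distances between the candidates are public (Theorem~\ref{thm:public}). Table~\ref{tab} compares these bounds with the earlier ones.

\begin{table}[h]
\centering
\begin{tabular}{llcc}
\toprule
Information & Rule & Lower bound & Upper bound\\
\midrule
Rankings & deterministic & $3$ \cite{ABP} & $3$ \cite{GHS}\\
Rankings & randomized & $2.1126$ \cite{CR} & $2.1248$ \cite{CFH}\\
Relative costs & deterministic & $\sqrt2$ \cite{AAZ} & $2$ \cite{AAZ}\\
Relative costs & randomized & $\mathbf{1.207}$ & $\mathbf{1.255}$\\
Relative costs, public candidates & randomized & $\mathbf{(1+\sqrt2)/2}$ & $\mathbf{(1+\sqrt2)/2}$\\
\bottomrule
\end{tabular}
\caption{Published bounds for an arbitrary number of candidates, and ours (in bold).}\label{tab}
\end{table}

Two limitations should be stated. First, we do not determine the optimal value when the candidates' positions are unknown: the gap between $1.207$ and $1.255$ remains. Second, our rule reads the participation probabilities of individual voters, which is more than the majority rule of \cite{GLS} sees. Section~\ref{sec:totals} shows that in Kirchg\"assner's model, expected vote totals carry the same information if contests between lotteries are allowed.

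\subsection{Related Work}

Distortion was introduced by Procaccia and Rosenschein \cite{PR}, and its metric version by Anshelevich, Bhardwaj, and Postl \cite{ABP}. Gkatzelis, Halpern, and Shah \cite{GHS} found a deterministic rule with distortion $3$. For randomized rules on rankings, Charikar and Ramakrishnan \cite{CR} proved the lower bound $2.1126$. Charikar, Ramakrishnan, Wang, and Wu \cite{CRWW} obtained the first upper bound below $3$. After improvements in \cite{Frank,Ye,Shah}, the best published bound is $2.1248$, due to Cai et al.\ \cite{CFH}. Our results use more than rankings and do not affect that gap.

The closest work is that of Abramowitz, Anshelevich, and Zhu \cite{AAZ}. With exact preference strengths, they obtain the optimal deterministic distortion $\sqrt2$ for two candidates, and distortion $2$ for any number. Abbaszadeh et al.\ \cite{AALS} study rankings annotated with intensities. Goyal and Sarmasarkar \cite{GS} analyze standard rules when votes are random functions of the distances. Public candidate positions were considered for rankings by Anshelevich and Zhu \cite{AZ}.

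Computing lotteries by linear programming goes back to Goel, Krishnaswamy, and Munagala \cite{GKM}. Playing against a mixture of metrics is the viewpoint behind the lower bound of \cite{CR}. Using stationarity to obtain voter-by-voter estimates is a theme of \cite{CFH}, where the random process is driven by the voters' rankings. Our process is driven by the adversary's metrics, and to our knowledge it and its analysis are new.

\section{Preliminaries}

An election has three parts:
\begin{itemize}
\item a set $\voters=\{v_1,\dots,v_n\}$ of voters;
\item a set $\candids$ of $m\ge2$ candidates;
\item a metric $d$ on $\voters\cup\candids$, unknown to the rule. Distinct points may be at distance zero. We write $d_{i,a}$ for $d(v_i,a)$.
\end{itemize}

\begin{definition}
The social cost of a candidate $a$ is $\cost_d(a)=\sum_i d_{i,a}$. The social cost of a lottery $p$, that is, a probability distribution on $\candids$, is $\cost_d(p)=\sum_a p_a\,\cost_d(a)$.
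\end{definition}

\subsection{Voting Behavior of Individuals}

Fix a participation parameter $\beta\in(0,1]$. Following \cite{GLS}, in a contest between $a$ and $b$ with $d_{i,a}<d_{i,b}$, voter $v_i$ votes for $a$ with probability
\begin{equation}\label{eq:law}
\pi_i(a,b)=\left(\frac{d_{i,b}-d_{i,a}}{d_{i,b}+d_{i,a}}\right)^{\beta}
\end{equation}
and abstains otherwise. If the two distances are equal, she abstains. Kirchg\"assner's model is the case $\beta=1$.

Let $b$ be a farthest candidate from $v_i$, that is, one for whom she never votes. Set
\[
c_{i,a}=\frac{1-\pi_i(a,b)^{1/\beta}}{1+\pi_i(a,b)^{1/\beta}}\qquad(a\in\candids),
\]
with $\pi_i(a,b)=0$ when the distances are equal. Then $d_{i,a}=d_{i,b}\,c_{i,a}$ for every $a$. From now on, the input of a rule is a \emph{profile} $c=(c_{i,a})$ of nonnegative relative costs. None of our bounds depends on $\beta$.

\begin{definition}
For $\eps\ge0$, a metric $d$ is $\eps$-consistent with $c$ if there are scales $s_1,\dots,s_n\ge0$ such that
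\begin{equation}\label{eq:consistent}
s_i\,c_{i,a}\le d_{i,a}\le(1+\eps)\,s_i\,c_{i,a}\qquad\text{for all } i,a.
\end{equation}
It is consistent with $c$ if this holds with $\eps=0$.
\end{definition}

\subsection{Lotteries and Expected Distortion}

A rule maps each profile to a lottery. It has distortion at most $D$ if its output $p$ satisfies $\cost_d(p)\le D\,\cost_d(o)$ for every consistent metric $d$ and every candidate $o$.

The $\eps$-consistent metrics form a polyhedral cone, because the triangle inequalities and \eqref{eq:consistent} are homogeneous and linear in $(d,s)$. This lets us make the adversary move first.

\begin{definition}
Let $\mathcal K$ be a cone of metrics. A mixture over $\mathcal K$ is a finite family of scenarios $(w_q,d^q,o_q)$, each consisting of a weight $w_q\ge0$, a metric $d^q\in\mathcal K$, and a benchmark candidate $o_q$.
\end{definition}

\begin{observation}\label{obs:minimax}
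Let $\mathcal K$ be a polyhedral cone of metrics. Suppose that for every mixture over $\mathcal K$ there is a lottery $p$ with
\begin{equation}\label{eq:mix}
\sum_q w_q\,\cost_{d^q}(p)\le D\sum_q w_q\,\cost_{d^q}(o_q).
\end{equation}
Then a single lottery $p$ satisfies $\cost_d(p)\le D\,\cost_d(o)$ for all $d\in\mathcal K$ and $o\in\candids$.
\end{observation}

\begin{proof}
The cone has finitely many generators. Consider the finite zero-sum game in which we choose a candidate $a$, the adversary chooses a generator $d$ and a candidate $o$, and we pay $\cost_d(a)-D\,\cost_d(o)$. By hypothesis its value is at most $0$. The minimax theorem gives a lottery that works for all generators, and linearity extends this to $\mathcal K$.
\end{proof}

\section{Expected Distortion}

Define
\[
L(z)=\int_0^z\sqrt{1+t^2}\,dt=\tfrac12\Big(z\sqrt{1+z^2}+\ln\big(z+\sqrt{1+z^2}\big)\Big).
\]
Let $z_0$ be the solution of $L(z_0)=1$, and put $D_0=1/z_0^2$. Since $L(0.89265)<1<L(0.9)$, we have $0.89265<z_0<0.9$, and so $D_0<1.255$.

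\begin{theorem}\label{thm:main}
For every profile $c$ and every $\eps\ge0$, there is a lottery $p$ such that
\[
\cost_d(p)\le(1+\eps)(1+2\eps)\,D_0\,\cost_d(o)
\]
for every $\eps$-consistent metric $d$ and every candidate $o$. With $1.255$ in place of $D_0$, such a lottery can be computed in polynomial time from rational $c$ and $\eps$. In particular, there is a polynomial-time rule with distortion at most $1.255$.
\end{theorem}

Here is the idea of the proof. Given a mixture, let a token wander over the candidates. Each scenario pulls the token to its own benchmark, at a rate proportional to the distance it would have to travel. We answer the mixture with a stationary distribution of the token.

To evaluate this answer, we fix one voter and cut the candidates into those she finds cheap and those she finds expensive. The token crosses the cut equally often in both directions, while the triangle inequality bounds the two crossing rates in terms of her own costs. The resulting inequalities force her expected cost to be close to her expected benchmark cost. The next two definitions capture these steps.

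\begin{definition}
A lottery $p$ is balanced for a mixture if, for every $S\subseteq\candids$,
\begin{equation}\label{eq:balance}
\sum_{q:\,o_q\in S}w_q\sum_{a\notin S}p_a\,d^q(a,o_q)=\sum_{q:\,o_q\notin S}w_q\sum_{a\in S}p_a\,d^q(a,o_q).
\end{equation}
\end{definition}

\begin{definition}
An ordered pair $(X,Y)$ of independent, nonnegative, finitely supported random variables is admissible if, for every $\theta\ge0$,
\begin{equation}\label{eq:admissible}
\E\big[(X-Y)\,\mathbf 1\{Y\le\theta<X\}\big]\le\E\big[(X+Y)\,\mathbf 1\{X\le\theta<Y\}\big].
\end{equation}
\end{definition}

We need three lemmas. Their proofs are in Sections~\ref{sec:balanced} and~\ref{sec:admissible}.

\begin{lemma}\label{lem:exists}
Every mixture has a balanced lottery.
\end{lemma}

\begin{lemma}\label{lem:voter}
Let $p$ be balanced for a mixture of $\eps$-consistent metrics, with scales $s^q_i$. Fix a voter $v_i$ for whom $W=\sum_q w_qs_i^q$ is positive. Draw a candidate $a$ from $p$, and independently draw a scenario $q$ with probability $w_qs_i^q/W$. Then $X=c_{i,a}$ and $Y=(1+2\eps)\,c_{i,o_q}$ form an admissible pair.
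\end{lemma}

\begin{lemma}\label{lem:pair}
Every admissible pair satisfies $\E X\le D_0\,\E Y$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a mixture of $\eps$-consistent metrics, and a balanced lottery $p$ from Lemma~\ref{lem:exists}. Put $D=(1+\eps)(1+2\eps)D_0$. We claim that every voter $v_i$ satisfies
\begin{equation}\label{eq:pervoter}
\sum_q w_q\sum_a p_a\,d^q_{i,a}\le D\sum_q w_q\,d^q_{i,o_q}.
\end{equation}
If $W=0$, both sides vanish by \eqref{eq:consistent}. Otherwise, \eqref{eq:consistent} and Lemmas~\ref{lem:voter} and~\ref{lem:pair} give
\[
\sum_q w_q\sum_a p_a\,d^q_{i,a}\le(1+\eps)\,W\,\E X\le(1+\eps)\,D_0\,W\,\E Y
=D\sum_q w_q s_i^q c_{i,o_q}\le D\sum_q w_q\,d^q_{i,o_q}.
\]
Summing \eqref{eq:pervoter} over the voters gives \eqref{eq:mix}, and Observation~\ref{obs:minimax} gives the lottery.

For the algorithm, let $D=1.255(1+\eps)(1+2\eps)$. Write the metric axioms, the constraints $s\ge0$, and \eqref{eq:consistent} as $M(d,s)\ge0$, where $M$ has $O((n+m)^3)$ rows. For each candidate $o$, let $\lambda_o(p)$ be the coefficient vector of the linear form
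\[
(d,s)\longmapsto D\,\cost_d(o)-\cost_d(p).
\]
By Farkas' lemma, this form is nonnegative on the cone exactly when $\lambda_o(p)=M^{\top}y_o$ for some $y_o\ge0$. Since $\lambda_o(p)$ is affine in $p$, these conditions form a linear system of polynomial size in $p$ and $(y_o)_{o\in\candids}$. We have just shown that it has a solution in which $p$ is a lottery.
\end{proof}

\subsection{An Almost Matching Lower Bound}

\begin{proposition}\label{prop:lower}
For every $m\ge2$, every rule has distortion at least $(1+\sqrt2)/2$. This holds on a line, and even if the rule knows the positions of the candidates.
\end{proposition}

\begin{proof}
Use the two elections of the introduction, with any further candidates placed at the point $1$. They have the same profile and the same candidate positions. The rule gives probability at least $1/2$ to one of the points $0$ and $1$. By \eqref{eq:example}, in one of the two elections that point costs $2$ and the other costs $\sqrt2$. There the distortion is at least $(2+\sqrt2)/(2\sqrt2)=(1+\sqrt2)/2$.
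\end{proof}

\subsection{Balanced Lotteries}\label{sec:balanced}

\begin{proof}[Proof of Lemma~\ref{lem:exists}]
Consider the continuous-time Markov chain on $\candids$ whose rate from $a$ to $b\ne a$ is
\[
\sum_{q:\,o_q=b}w_q\,d^q(a,b).
\]
The state space is finite, so the chain has a stationary distribution $p$. Under $p$, the flow into any set $S$ equals the flow out of $S$. This is \eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:voter}]
Drop the index $i$, and write $Y_q=(1+2\eps)c_{o_q}$. Fix $\theta\ge0$ and let $S=\{a:c_a\le\theta\}$. We bound the distances on each side of \eqref{eq:balance} by passing through the voter.

If $Y_q\le\theta$, then $o_q\in S$, and for every $a\notin S$,
\[
d^q(a,o_q)\ge d^q(v,a)-d^q(v,o_q)\ge s^q\big(c_a-(1+\eps)c_{o_q}\big)\ge s^q(c_a-Y_q).
\]
If $o_q\notin S$, then $Y_q>\theta$. Every $a\in S$ has $c_a<c_{o_q}$, and so
\[
d^q(a,o_q)\le(1+\eps)\,s^q(c_a+c_{o_q})\le s^q(c_a+Y_q).
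\]
All terms omitted or added in the following chain are nonnegative:
\begin{align*}
\sum_{q:\,Y_q\le\theta}w_qs^q\sum_{a\notin S}p_a(c_a-Y_q)
&\le\sum_{q:\,o_q\in S}w_q\sum_{a\notin S}p_a\,d^q(a,o_q)\\
&=\sum_{q:\,o_q\notin S}w_q\sum_{a\in S}p_a\,d^q(a,o_q)\\
&\le\sum_{q:\,Y_q>\theta}w_qs^q\sum_{a\in S}p_a(c_a+Y_q).
\end{align*}
Dividing by $W$ gives \eqref{eq:admissible}.
\end{proof}

\subsection{Admissible Pairs}\label{sec:admissible}

We prove Lemma~\ref{lem:pair} by turning an admissible pair into a path in the plane. For a polygonal path $\Gamma=(x(t),y(t))$ along which both coordinates are nondecreasing, define
\[
\Lambda(\Gamma)=\int\sqrt{\big((xy)'\big)^2+4x'y'}\;dt .
\]
This quantity does not depend on the parametrization. The following lemma says that it is largest along the diagonal.

\begin{lemma}\label{lem:path}
Let $0<z\le z_0$. Every such path from $(-z,-z)$ to $(z,z)$ has $\Lambda(\Gamma)\le4L(z)$.
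\end{lemma}

\begin{proof}
Parametrize by $t=(x+y)/2\in[-z,z]$, and put $u=(x-y)/2$ and $g=\sqrt{1+t^2}$. Then $u(-z)=u(z)=0$ and $|u|\le z<0.9$. Also $xy=t^2-u^2$ and $x'y'=1-u'^2$. Hence the integrand equals
\[
2\sqrt{g^2-2tuu'-(1-u^2)u'^2}\;\le\;2g-\frac{2tuu'}{g}-\frac{(1-u^2)u'^2}{g},
\]
by concavity of the square root. Integrating the middle term by parts, with $(t/g)'=g^{-3}$, gives
\begin{equation}\label{eq:secondvar}
\Lambda(\Gamma)\le4L(z)+\int_{-z}^{z}\frac{u^2}{g^3}\,dt-\int_{-z}^{z}\frac{(1-u^2)u'^2}{g}\,dt .
\end{equation}

Let $U=\max|u|$. The first integral in \eqref{eq:secondvar} is at most
\[
U^2\,\frac{2z}{\sqrt{1+z^2}}\le\frac{1.8}{\sqrt{1.81}}\,U^2\le1.34\,U^2 .
\]
For the second, note that $\int_{-z}^z g\,dt=2L(z)\le2$, and that $|u|$ travels from $0$ to $U$ and back. By the Cauchy--Schwarz inequality,
\[
\int_{-z}^{z}\frac{(1-u^2)u'^2}{g}\,dt\ge\frac12\left(\int_{-z}^z\sqrt{1-u^2}\,|u'|\,dt\right)^{2}\ge2\left(\int_0^U\sqrt{1-\tau^2}\,d\tau\right)^{2}.
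\]
The average of $\sqrt{1-\tau^2}$ over $[0,U]$ decreases with $U$. At $U=0.9$ it equals $(0.9\sqrt{0.19}+\arcsin0.9)/1.8$, which exceeds $5/6$. So the second integral is at least $\frac{25}{18}U^2\ge1.38\,U^2$, and it outweighs the first.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
If $\E X=0$, there is nothing to prove. Otherwise scale both variables so that $\E X=1$, and let $\mu=\E Y$. We have $\mu>0$, since for $Y\equiv0$, inequality \eqref{eq:admissible} at $\theta=0$ would give $\E X\le0$. We must show that $\mu\ge z_0^2$.

Let $\theta_1<\dots<\theta_N$ be the values taken by $X$ or $Y$, and let $f_k=\Pr[X=\theta_k]$. Define
\[
\begin{aligned}
F_k&=\Pr[X\le\theta_k], &\qquad A_k&=\E[X\,\mathbf 1\{X\le\theta_k\}],\\
G_k&=\Pr[Y\le\theta_k], &\qquad B_k&=\E[Y\,\mathbf 1\{Y\le\theta_k\}],
\end{aligned}
\]
with all four equal to $0$ for $k=0$. Put $a_k=1-2F_k$. By independence, \eqref{eq:admissible} at $\theta_k$ reads
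\[
G_k(1-A_k)-B_k(1-F_k)\le A_k(1-G_k)+F_k(\mu-B_k),
\]
which simplifies to
\begin{equation}\label{eq:cut}
G_k\le A_k+\mu F_k+a_kB_k .
\end{equation}
For $k<N$ we have $a_k\le\Pr[X\ge\theta_{k+1}]$, so Markov's inequality gives the first of the bounds
\begin{equation}\label{eq:markov}
a_k\theta_{k+1}\le1\quad(0\le k<N),\qquad\qquad a_k\theta_k<1\quad(1\le k\le N).
\end{equation}
The second is trivial when $a_k\le0$. When $a_k>0$, we have $k<N$ and it follows from the first.

\medskip\noindent\textbf{Step 1: making \eqref{eq:cut} tight.}
We replace the law of $Y$ by masses $h_k$ at the points $\theta_k$. Start from $H_0=K_0=0$ and $b_0=\mu$, and set
\[
h_k=\frac{f_k(\theta_k+b_{k-1})}{1-a_k\theta_k},\qquad H_k=H_{k-1}+h_k,\qquad K_k=K_{k-1}+\theta_kh_k,\qquad b_k=\mu-2K_k .
\]
Then
\begin{equation}\label{eq:tight}
H_k=A_k+\mu F_k+a_kK_k ,
\end{equation}
because from $k-1$ to $k$ the right side increases by $f_k(\theta_k+b_{k-1})+a_k\theta_kh_k=h_k$.

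The masses are nonnegative. Indeed, $\theta_1+b_0>0$, and since $a_{k-1}=a_k+2f_k$,
\[
\theta_k+b_k=(\theta_k+b_{k-1})\,\frac{1-a_{k-1}\theta_k}{1-a_k\theta_k}.
\]
By \eqref{eq:markov}, $\theta_k+b_{k-1}\ge0$ implies $\theta_k+b_k\ge0$, and hence $\theta_{k+1}+b_k\ge0$.

\medskip\noindent\textbf{Step 2: $K_N\le\mu$ and $H_N\ge1$.}
Let $e_k=H_k-G_k$ and $\delta_k=K_k-B_k$. Subtracting \eqref{eq:cut} from \eqref{eq:tight} gives $e_k\ge a_k\delta_k$. Let $J_k=\theta_ke_k-\delta_k$. Masses at $\theta_k$ do not affect $J_k$, so $J_1=0$ and $J_{k+1}=\theta_{k+1}e_k-\delta_k$. Expanding both sides shows that
\[
(1-a_k\theta_k)\,J_{k+1}=(1-a_k\theta_{k+1})\,J_k+(\theta_{k+1}-\theta_k)(e_k-a_k\delta_k).
\]
By \eqref{eq:markov} and induction, $J_N\ge0$.

At $k=N$ we have $F_N=A_N=G_N=1$, $B_N=\mu$, and $a_N=-1$. So \eqref{eq:tight} gives $H_N=1+\mu-K_N$, that is, $e_N=-\delta_N$. Thus $0\le J_N=-(\theta_N+1)\delta_N$, which proves both claims.

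\medskip\noindent\textbf{Step 3: the path.}
Let $z=\sqrt\mu$, and join the points
\[
(x_k,y_k)=(-z\,a_k,\;-b_k/z),\qquad k=0,\dots,N,
\]
by straight segments. Both coordinates are nondecreasing, by Step~1. The path starts at $(-z,-z)$ and ends at $(z,y_N)$, where $y_N\le z$ by Step~2. Append a vertical segment to $(z,z)$, and call the result $\Gamma$.

Equation \eqref{eq:tight} is equivalent to $x_ky_k=\mu+2(A_k-H_k)$. So the increments along the $k$th segment satisfy
\[
\Delta(xy)=2(\theta_kf_k-h_k),\qquad \Delta x\,\Delta y=4\,\theta_kf_kh_k .
\]
Parametrize this segment linearly by $[0,1]$. Then $x'y'=\Delta x\,\Delta y$ is constant, and the integrand of $\Lambda$ is convex in $(xy)'$. By Jensen's inequality, the segment contributes at least
\[
\sqrt{\big(\Delta(xy)\big)^2+4\,\Delta x\,\Delta y}=2(\theta_kf_k+h_k).
\]
Summing over $k$ gives $\Lambda(\Gamma)\ge2(A_N+H_N)\ge4$.

If $z<z_0$, Lemma~\ref{lem:path} would give $\Lambda(\Gamma)\le4L(z)<4$. Therefore $\mu=z^2\ge z_0^2$.
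\end{proof}

\section{Public Candidate Positions}

Candidates often announce their platforms, while the positions of voters stay private. In this section the rule is also given a metric $\delta$ on $\candids$, and knows that $d$ restricted to $\candids$ is a multiple of $\delta$. With two candidates this assumption is vacuous. We take $\eps=0$.

\begin{theorem}\label{thm:public}
With public candidate positions, the optimal distortion is exactly $(1+\sqrt2)/2$, for every $m\ge2$.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, let $\eta=(\sqrt2-1)/2$ and $D=1+\eta$. The consistent metrics that restrict to a multiple of $\delta$ form a polyhedral cone, so by Observation~\ref{obs:minimax} it suffices to prove \eqref{eq:mix}.

In a scenario where all candidates coincide, every lottery costs the same as the benchmark, so we discard such scenarios. If no weight remains, any lottery will do. Otherwise, rescale the remaining metrics to agree with $\delta$ on $\candids$, compensating in the weights, and normalize so that $\sum_qw_q=1$. Let $p$ be the distribution of $o_q$ when $q$ is drawn with probability $w_q$.

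Fix a voter, drop her index, and let $\bar c=\sum_ap_ac_a$. It is enough to show that
\begin{equation}\label{eq:publicgoal}
\sum_qw_q\,s^q\,(\bar c-D\,c_{o_q})\le0 .
\end{equation}
Let $l$ and $h$ be her smallest and largest relative costs, and let $u=h-l$. If $\bar c\le Dl$, every term is nonpositive. So assume $\bar c>Dl$, which implies $u>0$.

Let $\delta_0$ be the public distance between two candidates with relative costs $l$ and $h$. The triangle inequality gives $s^qu\le\delta_0\le s^q(h+l)$ in every scenario. Hence the left side of \eqref{eq:publicgoal} is at most $\delta_0\sum_ap_a\varphi(c_a)$, where
\[
\varphi(t)=\max\left\{\frac{\bar c-Dt}{u},\;\frac{\bar c-Dt}{h+l}\right\}.
\]
Write $\bar c=fl+(1-f)h$ with $f\in[0,1]$. Since $\varphi$ is convex,
\[
\sum_ap_a\varphi(c_a)\le f\varphi(l)+(1-f)\varphi(h)=\frac{2f(1-f)\,ul-\eta\,\big[f\,l(h+l)+(1-f)\,hu\big]}{u(h+l)} .
\]
Now $h(h+l)=u^2+3ul+2l^2\ge(1+\sqrt2)^2\,ul$. By the inequality of arithmetic and geometric means, the bracket is at least
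\[
2\sqrt{f(1-f)}\,(1+\sqrt2)\,ul\;\ge\;4f(1-f)(1+\sqrt2)\,ul\;=\;\frac{2f(1-f)\,ul}{\eta}.
\]
This proves \eqref{eq:publicgoal}.
\end{proof}

\section{Vote Totals}\label{sec:totals}

We now show that the rule need not observe individual voters. Suppose that the two options on a ballot may be lotteries, and that each voter applies \eqref{eq:law} to her expected distances from them. The \emph{margin} of a contest is the expected number of votes for the first option minus that for the second. We assume that the candidates do not all coincide, so that no vector $c_i$ is zero.

\begin{proposition}
For $\beta=1$, the number of voters and the margins of the contests between lotteries determine the vectors $c_1,\dots,c_n$, up to their order and their scales. Hence distortion $1.255$ is achievable from these data.
\end{proposition}

\begin{proof}
Let $x$ be a lottery with full support, and let $u$ be a small vector whose entries sum to zero. The margin of the contest between $x-u$ and $x+u$ is
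\[
\sum_i\frac{\langle u,c_i\rangle}{\langle x,c_i\rangle}.
\]
This is the derivative of $\ln\Pi$ at $x$ in the direction $u$, where $\Pi(x)=\prod_i\langle x,c_i\rangle$. So the margins determine $\Pi$ on the interior of the simplex, up to a constant factor. Since $\Pi$ is homogeneous of degree $n$, they determine it as a polynomial, up to that factor. By unique factorization, they determine its linear factors up to order and scale.
\end{proof}

This statement concerns information only. It gives no bound on the number of contests or the precision required.

\section{Future Directions}

We have shown that the information behind abstention allows distortion within $4\%$ of the best possible, for any number of candidates. Two questions about these bounds remain open.

\begin{itemize}
\item Is the optimal distortion $(1+\sqrt2)/2$ also when the candidates' positions are unknown? The proof of Theorem~\ref{thm:main} uses only triangles that contain the benchmark candidate. The proof of Theorem~\ref{thm:public} uses the triangle formed by a voter and her two extreme candidates. A sharper argument might combine the two.
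\item How many contests must each voter face? Theorem~\ref{thm:main} tolerates multiplicative errors in the relative costs, but very large ratios cannot be estimated multiplicatively from few observations.
\end{itemize}

A broader direction is to interpolate between rankings and relative costs. It would be interesting to know how quickly the optimal randomized distortion falls from above $2.11$ to below $1.26$ as ballots become more expressive.

\end{document}
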